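# A short proof of the central limit theorem for Fréchet means on the Hilbert sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai proved that a distribution on the unit sphere of a Hilbert space whose support has diameter at most $\pi/2$ has a unique Fréchet mean, and that the sample mean is strongly consistent and asymptotically normal. We give a short proof of all these statements. It rests on the convexity of $\arccos^2$, which makes the Fréchet function the restriction of an ordinary convex function on the unit ball. The Lagrange multiplier of the resulting convex problem gives both consistency and invertibility of the Hessian. The proof needs only that the data lie in an open hemisphere, which is weaker than Dai's hypothesis.

## 1. The theorem

Let $H$ be a separable real Hilbert space with closed unit ball $B$ and unit sphere $S$. The geodesic distance on $S$ is $\rho(x,y)=\arccos\langle x,y\rangle$. Let $X,X_1,X_2,\dots$ be i.i.d. random elements of $S$, and put
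$$
M(p)=\mathbb E\,\rho^2(X,p),\qquad M_n(p)=\frac1n\sum_{i=1}^n\rho^2(X_i,p).
$$
The minimizers of $M$ and $M_n$ on $S$ are the population and sample Fréchet means. We consider two hypotheses, the first of which is Dai's.

- **(A1)** The support of $X$ has $\rho$-diameter at most $\pi/2$.
- **(H)** For some $q\in S$, almost surely $X$ lies in $S_+=\{x\in S:\langle x,q\rangle>0\}$.

A *chart* at $\mu\in S$ is a $C^2$ diffeomorphism $\tau$ from a neighbourhood of $\mu$ in $S$ onto an open subset of a Hilbert space $W$. We identify $W$ with its dual, so gradients are vectors and Hessians are self-adjoint operators. Outside its domain, give $\tau$ any fixed value.

**Theorem.** *Assume* (H).

**(a)** *$M$ has a unique minimizer $\mu$ on $S$. Almost surely, every $M_n$ has a unique minimizer $\hat\mu_n$ on $S$.*

**(b)** *$\rho(\hat\mu_n,\mu)\to0$ almost surely.*

**(c)** *Let $\tau$ be any chart at $\mu$. Let $\psi(x)$ and $A(x)$ be the gradient and Hessian of $e\mapsto\rho^2(x,\tau^{-1}(e))$ at $e=\tau(\mu)$. Then $\Lambda=\mathbb E A(X)$ has a bounded inverse, and*
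$$
\sqrt n\,\bigl(\tau(\hat\mu_n)-\tau(\mu)\bigr)\ \xrightarrow{\ d\ }\ N\bigl(0,\ \Lambda^{-1}\mathcal F\Lambda^{-1}\bigr)\quad\text{in }W,
\qquad \mathcal F=\mathbb E[\psi(X)\otimes\psi(X)].
$$
*The limiting covariance is the covariance of $\Lambda^{-1}\psi(X)$.*

*Moreover:*

**(d)** *Hypothesis* (A1) *implies* (H), *and it implies that $\rho(X,\mu)<\pi/2$ almost surely.*

This contains Dai's central limit theorem [4, Theorem 3.2], together with the existence, uniqueness and consistency results on which it rests [4, Theorem 3.1 and Proposition 3.1]. We use the numbering of the arXiv version.

## 2. Previous work and what is new

**Finite dimensions.** Uniqueness of the mean for data in a cap of radius less than $\pi/2$ comes from the work of Karcher [6], Kendall [7] and Afsari [1]. Buss and Fillmore [3] treat finitely many points in a hemisphere. Bhattacharya and Patrangenaru [2] proved consistency and the central limit theorem on manifolds.

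**Infinite dimensions.** Yokota [12] used a convex function of Kendall to prove existence and uniqueness in complete CAT(1) spaces, for data in a ball of radius less than $\pi/2$. The recent preprint [13] proves a quadratic variance inequality in that setting.

This cap condition implies (H), but it does not cover (A1). For example, if $X$ takes each value of an orthonormal sequence $(u_k)$ with positive probability and no other values, then (A1) holds. Since $\langle u_k,o\rangle\to0$ for every $o\in S$, no cap of radius less than $\pi/2$ contains the support.

Le Gouic, Paris, Rigollet and Stromme [9] obtained dimension-free root-$n$ rates under conditions on the extendibility of geodesics. Tavakoli [11] showed that a mean on $S$ need not exist, and that one does exist when the closed span of the support is a proper subspace.

The only proof I know of the full statement under (A1) is Dai's. The middle column below follows the account of that proof in [4, §§1 and 3.1].

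| Claim | Proof in [4] | Proof here |
|---|---|---|
| Existence | Weak compactness and an analysis of $\rho^2$ | Weak compactness and one perturbation |
| Uniqueness | Convexity of the spherical distance | A convex subset of $S$ has at most one point |
| $\rho(X,\mu)<\pi/2$ | Afsari's reflection argument | One inner product with equation (3) |
| Consistency | M-estimation and empirical processes | One tangent-line inequality, giving (4) |
| Limit law | Linearization, with uniform control of the residual and Lipschitz estimates from the sphere's geometry | Linearization, using the chain rule and the law of large numbers at the single point $\mu$ |

**What is new.** The contribution is the proof, which derives the whole theorem from ordinary convexity on the ball. It uses no geodesic convexity, comparison geometry, reflection argument or empirical process theory. To my knowledge, the infinite-dimensional central limit theorem under (H) is also new.

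**Borrowed ideas.** Using weak compactness of the ball for existence comes from [4]; see also [11]. Quadratic growth of a convex function with nonzero gradient on a ball is familiar in constrained optimization [10]. Bounding the estimation error by the norm of a single Hilbert-space average is also the strategy of [9]. The final linearization is the classical one, as in [2, 4].

**Tools.** Besides calculus and basic Hilbert space theory, we use three textbook facts.

1. Every sequence in $B$ has a subsequence converging weakly to a point of $B$.
2. Averages of bounded i.i.d. random elements of a separable Banach space converge in norm to their mean, almost surely [8, Chapter 7].
3. If $\xi_i$ are bounded, centred and i.i.d. in a separable Hilbert space, then $n^{-1/2}\sum_{i\le n}\xi_i$ converges in law to $N(0,\mathbb E[\xi_1\otimes\xi_1])$ [5, §7.7].

## 3. Proof

Let $f(t)=\arccos^2t$ for $t\in[-1,1]$. Then
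$$
f'(\cos\theta)=-\frac{2\theta}{\sin\theta}\qquad(0<\theta<\pi).
$$
The ratio $\theta/\sin\theta$ is at least $1$ and increases with $\theta$, while $\cos\theta$ decreases. Near $t=1$, the function $f$ is the inverse of the entire function $u\mapsto\cos\sqrt u=1-u/2+\cdots$, so it extends smoothly across $1$. Thus
$$
f\text{ is continuous and convex on }[-1,1],\text{ and smooth with }f'\le-2\text{ on }(-1,1]. \tag{1}
$$
Extend the Fréchet functions to the ball by
$$
M(p)=\mathbb E f(\langle X,p\rangle),\qquad M_n(p)=\frac1n\sum_{i=1}^n f(\langle X_i,p\rangle),\qquad p\in B.
$$
By (1), **both are convex on $B$**. Put $a=\mathbb E\langle X,q\rangle>0$.

### Step 1. Existence and uniqueness

A minimizing sequence for $M$ on $B$ has a weakly convergent subsequence. By bounded convergence, its limit minimizes $M$ on $B$. We claim that every minimizer $\mu$ on $B$ satisfies
$$
\|\mu\|=1\quad\text{and}\quad\langle\mu,q\rangle>0. \tag{2}
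$$

Suppose not. Then $p_s=(1-s^2)\mu+sq$ lies in $B$ for small $s>0$. This is clear if $\|\mu\|<1$. If $\langle\mu,q\rangle\le0$, it follows from $\|p_s\|^2\le(1-s^2)^2+s^2\le1$.

Use first $f'\le-2$ and $\langle X,q\rangle>0$, and then convexity and $M\ge0$. This gives
$$
M(p_s)\le M\bigl((1-s^2)\mu\bigr)-2as\le M(\mu)+s^2M(0)-2as.
$$
For small $s$ the right side is less than $M(\mu)$, a contradiction.

The minimizers on $B$ therefore form a nonempty convex subset of $S$. Such a set is a single point $\mu$, which is then also the unique minimizer on $S$. The same argument applies to the empirical law of any finite sample from $S_+$. This proves (a).

### Step 2. The multiplier

If $x\in S_+$ and $p\in B$ satisfies $\langle p,q\rangle>0$, then
$$
2+2\langle x,p\rangle\ge\|x+p\|^2\ge\langle x+p,q\rangle^2\ge\langle p,q\rangle^2 .
$$
So by (2), for all $x\in S_+$ and all $p\in B$ near $\mu$, the number $\langle x,p\rangle$ lies in one compact interval $I\subset(-1,1]$. On $I$, both $f'$ and $f''$ are bounded and uniformly continuous.

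Define the bounded random vector
$$
Y=-f'(\langle X,\mu\rangle)\,X .
$$
Differentiating $M$ at its minimizer $\mu$, along the segment to any $p\in B$, gives $\langle\mathbb EY,p-\mu\rangle\le0$. Hence $\mu$ maximizes $\langle\mathbb EY,\cdot\rangle$ on $B$. By the equality case of Cauchy–Schwarz,
$$
\mathbb EY=\lambda\mu,\qquad\text{where}\quad \lambda=\|\mathbb EY\|\ge\langle\mathbb EY,q\rangle\ge2a>0. \tag{3}
$$

### Step 3. Consistency

Let $\bar Y_n=-\frac1n\sum_i f'(\langle X_i,\mu\rangle)X_i$, an average of i.i.d. copies of $Y$. Put $h=\hat\mu_n-\mu$. Since $\mu$ and $\hat\mu_n$ are unit vectors, $\langle\mu,h\rangle=-\|h\|^2/2$. The convex function $f$ lies above its tangent lines, so by (3),
$$
0\ \ge\ M_n(\hat\mu_n)-M_n(\mu)\ \ge\ -\langle\bar Y_n,h\rangle\ =\ \frac\lambda2\|h\|^2-\langle\bar Y_n-\mathbb EY,h\rangle .
$$
Therefore
$$
\|\hat\mu_n-\mu\|\le\frac2\lambda\,\|\bar Y_n-\mathbb EY\|. \tag{4}
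$$
The law of large numbers now gives (b).

Inequality (4) also shows that $\hat\mu_n$ is measurable. It is deterministic, and holds for any law on $S_+$ and any sample in $S_+^n$. Applied to the empirical law of one sample and to a second sample converging to the first, it shows that $\hat\mu_n$ is continuous on $S_+^n$.

### Step 4. The Hessian is invertible

Translate the chart so that $\tau(\mu)=0$, and write $\varphi=\tau^{-1}$ and $J=D\varphi(0):W\to H$. Since $\tau$ is a diffeomorphism, $\|Ju\|\ge c\|u\|$ for some $c>0$. In particular $W$ is separable. Differentiating $\|\varphi\|^2=1$ once and twice at $0$ gives
$$
J^*\mu=0,\qquad \langle\mu,D^2\varphi(0)[u,u]\rangle=-\|Ju\|^2. \tag{5}
$$

For $x\in S_+$ and $e$ near $0$, let $A(x,e)$ be the Hessian of $e\mapsto f(\langle x,\varphi(e)\rangle)$, so that $A(x)=A(x,0)$. With $t=\langle x,\varphi(e)\rangle\in I$, the chain rule gives
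$$
\langle A(x,e)u,v\rangle=f''(t)\,\langle x,D\varphi(e)u\rangle\langle x,D\varphi(e)v\rangle+f'(t)\,\langle x,D^2\varphi(e)[u,v]\rangle. \tag{6}
$$
Thus $x\mapsto A(x)$ is bounded and continuous in operator norm. As $S_+$ is separable, its values lie in a separable Banach space of operators. So $\Lambda=\mathbb EA(X)$ is well defined, and the law of large numbers applies to the $A(X_i)$ in operator norm.

Take expectations in (6) at $e=0$. Since $f''\ge0$, equations (3) and (5) give
$$
\langle\Lambda u,u\rangle\ \ge\ -\langle\mathbb EY,D^2\varphi(0)[u,u]\rangle\ =\ \lambda\|Ju\|^2\ \ge\ \lambda c^2\|u\|^2 .
$$
Hence the bounded self-adjoint operator $\Lambda$ has a bounded inverse.

### Step 5. The limit law

By the chain rule, $\psi(X)=-J^*Y$. This vector is bounded, and its mean is $-\lambda J^*\mu=0$ by (3) and (5). Writing $\bar\psi_n=\frac1n\sum_i\psi(X_i)$, we get
$$
\sqrt n\,\bar\psi_n\xrightarrow{\ d\ }N(0,\mathcal F). \tag{7}
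$$

In (6), we have $\|x\|=1$, the functions $f',f''$ are bounded and uniformly continuous on $I$, and $\varphi,D\varphi,D^2\varphi$ are continuous at $0$. Therefore
$$
\omega(r):=\sup_{x\in S_+,\ \|e\|\le r}\|A(x,e)-A(x)\|\longrightarrow0\qquad(r\to0).
$$

By (b), almost surely $\hat\mu_n$ eventually lies in the domain of the chart, and $e_n=\tau(\hat\mu_n)\to0$. For large $n$ the gradient of $M_n\circ\varphi$ vanishes at its minimizer $e_n$. The fundamental theorem of calculus then gives
$$
0=\bar\psi_n+L_ne_n,\qquad L_n=\frac1n\sum_{i=1}^n\int_0^1A(X_i,se_n)\,ds .
$$
Moreover,
$$
\|L_n-\Lambda\|\le\omega(\|e_n\|)+\Bigl\|\frac1n\sum_{i=1}^nA(X_i)-\Lambda\Bigr\|\longrightarrow0\quad\text{almost surely}.
$$
So almost surely $L_n$ is eventually invertible, and $\|L_n^{-1}-\Lambda^{-1}\|\to0$. By (7), $\sqrt n\,\bar\psi_n$ is bounded in probability. Hence
$$
\sqrt n\,e_n=-\Lambda^{-1}\sqrt n\,\bar\psi_n+o_P(1).
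$$
Now (7) and Slutsky's lemma give (c).

### Step 6. Dai's hypothesis

Assume (A1), and let $K$ be the support of $X$. By separability, $X\in K$ almost surely. Fix $x\in K$. By (A1), $\langle x,X\rangle\ge0$ almost surely. By the definition of the support, $\langle x,X\rangle>1/2$ with positive probability. Hence $\langle x,\mathbb EX\rangle>0$ for every $x\in K$, and (H) holds with $q=\mathbb EX/\|\mathbb EX\|$.

We may therefore use (3). Together with $f'\le-2$, it gives
$$
\lambda\langle x,\mu\rangle=\mathbb E\bigl[-f'(\langle X,\mu\rangle)\langle x,X\rangle\bigr]\ge2\langle x,\mathbb EX\rangle>0\qquad(x\in K).
$$
Thus $\rho(x,\mu)<\pi/2$ for every $x\in K$. This proves (d) and completes the proof. $\blacksquare$

## 4. Remarks

**A finite-sample bound.** Under (A1), Step 6 gives $\|Y\|\le\pi$, and (3) with $q=\mathbb EX/\|\mathbb EX\|$ gives $\lambda\ge2\|\mathbb EX\|$. Squaring (4) and taking expectations yields, for every $n$,
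$$
\mathbb E\|\hat\mu_n-\mu\|^2\le\frac{\pi^2}{n\,\|\mathbb EX\|^2}.
$$

**Normal coordinates.** For $\tau=\log_\mu$, the map $J$ is the inclusion of $\mu^\perp$ in $H$. Then $\psi(X)=-2V$, where $V=\log_\mu X$. The limiting covariance is $4\Lambda^{-1}\mathbb E[V\otimes V]\Lambda^{-1}$, which recovers [4, Corollary 3.1].

**The hypothesis.** Condition (H) is strictly weaker than (A1), since it allows a support consisting of any two non-antipodal points. The open hemisphere cannot simply be replaced by a closed one. Equal masses at $x$ and $-x$ have every point of $S\cap x^\perp$ as a Fréchet mean.
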